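\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\comp}{\mathcal{C}}
\newcommand{\compb}{\mathcal{D}}

\title[Immersions of $\Delta$-complexes]{A short proof of the classification of immersions of $\Delta$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\Delta$-map is called an immersion if it is injective on the star set of each vertex. Meakin and Szak\'acs proved that the connected immersions into a finite-dimensional $\Delta$-complex are classified by the closed inverse submonoids of its loop monoid. We give a short, self-contained proof of their theorem, with no restriction on the dimension. The complex belonging to a closed inverse submonoid is defined in all dimensions at once by a formula for its face operators, and the compatibility of the faces comes down to the boundary relation of a single triangle.
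\end{abstract}

\maketitle

\section{Introduction}

Immersions of cell complexes are a common generalization of covering maps and inclusions of subcomplexes. For graphs, they became a standard tool through the work of Stallings \cite{stall} on subgroups of free groups.

A connected cover can be recovered from the set of closed paths that lift to closed paths, and this set is described by a subgroup of the fundamental group. Along an immersion a path may have no lift at all, and one needs an inverse monoid to record this. Margolis and Meakin \cite{MM} classified immersions of graphs in this way, using Schein's theory of closed inverse submonoids \cite{schein}. Meakin and Szak\'acs did the same for $2$-complexes \cite{MSz1}, and then for finite-dimensional $\Delta$-complexes \cite[Theorems 6.5 and 6.6]{MSz2}.

The hard part of the last result is to produce a complex from a closed inverse submonoid $H$. In \cite{MSz2}, the base complex is labeled, the $1$-skeleton is taken from the theorem for graphs, and the higher skeleta are attached one after the other. Each attaching map is assembled from lifts of the faces of a simplex. To see that these lifts agree wherever two faces meet, one first proves, by further inductions, an inequality for every closed generalized path around the root on the boundary of the simplex.

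In this paper, we replace that construction by a formula. The paths of the base act on certain sets $A$ of paths, the residuals of $H$. A cell of the new complex is a pair $(A,C)$, where $C$ is a cell of the base with $A\cdot C\neq\emptyset$, and its faces are
$$d_0(A,C)=(A\cdot C_{01},\,d_0C),\qquad d_i(A,C)=(A,\,d_iC)\quad(i\geq 1),$$
where $C_{01}$ is the first edge of $C$. Reading the boundary path of $C$ once from left to right shows that these pairs are cells. All of the face identities are then automatic except for $d_0d_1=d_0d_0$, which only involves the first triangle of $C$. The same formula describes the faces in an arbitrary immersion, so it gives uniqueness as well.

Both ingredients have classical sources. Twisting the operator $d_0$ and no other is the device behind the twisted Cartesian products of Barratt, Gugenheim and Moore \cite{BGM} (see also \cite[\S18]{May}), where a group acts on the fiber; here we apply it to an action by partial maps. Residuals are the states of the minimal automaton of a language \cite{Ner}, and it is well known that inverse automata are minimal \cite[Section 2.1]{BS}. Up to inversion, our residuals are the $\omega$-cosets of Schein.

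Sections 2 and 3 recall the definitions of \cite{MSz2}; no result of that paper is assumed. Section 4 contains the elementary facts we need about lifts and residuals. The construction is carried out in Section 5. Theorem \ref{main} classifies pointed immersions, Theorem \ref{labeled} restates this in the labeled form used in \cite{MSz2}, and Theorem \ref{conjugate} shows that forgetting the base point corresponds to conjugacy.

\section{Preliminaries}

\subsection{Inverse monoids}

A monoid $M$ is \emph{inverse} if every $a\in M$ has exactly one \emph{inverse} $a^{-1}$, meaning an element with $aa^{-1}a=a$ and $a^{-1}aa^{-1}=a^{-1}$. Inverse categories are defined by the same condition on morphisms. The idempotents of $M$ are the elements $cc^{-1}$, and the \emph{natural partial order} is given by $a\leq b$ if $a=cc^{-1}b$ for some $c\in M$. Homomorphisms preserve inverses, and hence the order. See \cite{law} for background.

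An inverse submonoid $H$ of $M$ is \emph{closed} if $a\in H$ and $a\leq b$ imply $b\in H$. Closed inverse submonoids $H$ and $K$ are \emph{conjugate} if $mKm^{-1}\subseteq H$ and $m^{-1}Hm\subseteq K$ for some $m\in M$.

\subsection{$\Delta$-complexes}

Each $k$-cell $C$ of a $\Delta$-complex has a characteristic map defined on the simplex $[v_0,\ldots,v_k]$. If $k\geq 1$, its restriction to the face opposite $v_i$ is the characteristic map of a $(k-1)$-cell $d_iC$. On cells of dimension $k\geq 2$ these \emph{face operators} satisfy
\begin{equation}\label{faceid}
d_id_j=d_{j-1}d_i\qquad(0\leq i<j\leq k).
\end{equation}
Conversely, any sequence of sets with operators satisfying \eqref{faceid} is the system of cells of a $\Delta$-complex, obtained by taking a simplex for each element and gluing as the operators prescribe. A \emph{$\Delta$-map}, that is, a map taking $k$-cells to $k$-cells compatibly with the characteristic maps, amounts to a dimension-preserving map of cells that commutes with the $d_i$. It is an isomorphism if it is bijective on cells. This is the usual combinatorial description of $\Delta$-complexes; see \cite[Section 2.1]{hatch} and \cite{RS}.

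The \emph{root} $\alpha(C)$ of a cell $C$ is the image of $v_0$, so $\alpha(C)=d_1\cdots d_kC$. For $i<j$ we write $C_{ij}$ for the edge that is the image of $[v_i,v_j]$. An edge $e$ is directed from $\alpha(e)=d_1e$ to $\omega(e)=d_0e$. For $k\geq 1$ we have
\begin{equation}\label{roots}
\alpha(d_0C)=\omega(C_{01}),\qquad \alpha(d_iC)=\alpha(C)=\alpha(C_{01})\quad(i\geq 1).
\end{equation}

\subsection{Immersions between $\Delta$-complexes}

Every edge $e$ is given a formal inverse $e^{-1}$, a \emph{ghost edge} directed from $\omega(e)$ to $\alpha(e)$, with $(e^{-1})^{-1}=e$. A cell $C$ of dimension at least $2$ is treated as a loop at its root: we put $\omega(C)=\alpha(C)$ and $C^{-1}=C$. Edges, ghost edges and cells of dimension at least $2$ will be called \emph{letters}. The \emph{star set} of a vertex $w$ consists of the letters $x$ with $\alpha(x)=w$. A $\Delta$-map $f$ extends to letters by $f(e^{-1})=f(e)^{-1}$.

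\begin{Def}
A $\Delta$-map is an \emph{immersion} if its restriction to each star set is injective. A \emph{pointed immersion} $f\colon(\compb,v)\to(\comp,u)$ is an immersion between connected $\Delta$-complexes that takes the vertex $v$ to the vertex $u$.
\end{Def}

\section{Generalized paths}

A \emph{generalized path}, or simply a \emph{path}, is a string $p=x_1\cdots x_n$ of letters with $\omega(x_i)=\alpha(x_{i+1})$. It runs from $\alpha(p)=\alpha(x_1)$ to $\omega(p)=\omega(x_n)$, and we put $p^{-1}=x_n^{-1}\cdots x_1^{-1}$. There is also an empty path $1_w$ at each vertex $w$, which we identify with $w$. In this way a cell of any dimension is a path starting at its root. The \emph{boundary path} of a $k$-cell $C$ is the closed path
$$bp(C)=\begin{cases}
C_{01}C_{12}C_{02}^{-1}&\text{if }k=2,\\
(d_kC)(d_{k-1}C)\cdots(d_1C)\,C_{01}(d_0C)C_{01}^{-1}&\text{if }k\geq 3.
\end{cases}$$

\subsection{The loop monoid $L(\comp,u)$}

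The paths of $\comp$ form a category under concatenation. Let $\sim$ be the congruence on it generated by the \emph{defining relations}
$$r\sim rr^{-1}r,\qquad rr^{-1}ss^{-1}\sim ss^{-1}rr^{-1},\qquad C\sim CC,\qquad C\sim C\,bp(C),$$
where $r,s$ are paths with $\alpha(r)=\alpha(s)$ and $\dim C\geq 2$. The first two families are the relations of a free inverse category \cite{MM}, so the quotient is an inverse category, in which the class $[p]$ has inverse $[p^{-1}]$. The classes of closed paths at a vertex $u$ form an inverse monoid $L(\comp,u)$, the \emph{loop monoid}. Equivalent paths have the same endpoints, and for every path $ac$ we have
\begin{equation}\label{absorb}
acc^{-1}a^{-1}a\sim aa^{-1}acc^{-1}\sim acc^{-1}.
\end{equation}
A $\Delta$-map $f\colon\compb\to\comp$ carries defining relations to defining relations, so it induces homomorphisms $f_*\colon L(\compb,v)\to L(\comp,f(v))$.

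We identify a subset $H$ of $L(\comp,u)$ with the set of all paths whose classes belong to it, and write $p\in H$ for $[p]\in H$.

\begin{Lem}\label{delete}
An inverse submonoid $H$ of $L(\comp,u)$ is closed if and only if $acc^{-1}b\in H$ implies $ab\in H$ for all paths $a,b,c$.
\end{Lem}

\begin{proof}
By \eqref{absorb} we have $acc^{-1}b\sim(ac)(ac)^{-1}ab$, so $[acc^{-1}b]\leq[ab]$ and the condition is necessary. It is sufficient, since for empty $a$ it contains the definition of being closed.
\end{proof}

\section{Properties of the loop monoid}

\subsection{Lifts}

Let $f\colon(\compb,v)\to(\comp,u)$ be a pointed immersion. A \emph{lift} of a path $p$ at a vertex $y$ of $\compb$ is a path $\tilde p$ with $\alpha(\tilde p)=y$ and $f(\tilde p)=p$. \emph{There is at most one lift of $p$ at $y$}, as injectivity on star sets determines its letters one by one. The next argument is the one used for labeling maps in \cite[Proposition 5.8]{MSz2}.

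\begin{Lem}\label{lift}
If $\tilde p$ is a lift of $p$ and $p\sim q$, then $q$ has a lift $\tilde q\sim\tilde p$.
\end{Lem}

\begin{proof}
We may assume that $p=atb$ and $q=at'b$, where $t$ and $t'$ are the two sides of a defining relation, in either order. Write $\tilde p=\tilde a\tilde t\tilde b$ accordingly. By uniqueness of lifts, any lift of $rr^{-1}$ or $rr^{-1}r$ has the form $\tilde r\tilde r^{-1}$ or $\tilde r\tilde r^{-1}\tilde r$, respectively. Likewise any lift of $C$, $CC$ or $C\,bp(C)$ has the form $D$, $DD$ or $D\,bp(D)$ with $f(D)=C$. So in all cases $\tilde t$ is one side of a defining relation of $\compb$ whose other side $\tilde t'$ is a lift of $t'$. Take $\tilde q=\tilde a\tilde t'\tilde b$.
\end{proof}

\begin{Prop}\label{embed}
The homomorphism $f_*\colon L(\compb,v)\to L(\comp,u)$ is injective. Its image consists of the paths that have a closed lift at $v$, and is a closed inverse submonoid.
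\end{Prop}

\begin{proof}
Let $\tilde p$ be a closed path at $v$ and let $q\sim f(\tilde p)$. By Lemma \ref{lift}, the unique lift of $q$ at $v$ exists and is equivalent to $\tilde p$; in particular it is closed. This gives both injectivity and the description of the image. A closed lift of $acc^{-1}b$ has the form $\tilde a\tilde c\tilde c^{-1}\tilde b$, and then $\tilde a\tilde b$ is a closed lift of $ab$. So the image is closed by Lemma \ref{delete}.
\end{proof}

\subsection{Residuals}

For a set $A$ of paths of $\comp$ and a path $r$, put
$$A\cdot r=\{q: rq\text{ is a path belonging to }A\}.$$
Then $\emptyset\cdot r=\emptyset$, and $(A\cdot r)\cdot s=A\cdot rs$ whenever $rs$ is a path.

Let $H$ be a closed inverse submonoid of $L(\comp,u)$. A \emph{residual} of $H$ is a nonempty set of the form $H\cdot p$. For example, $H=H\cdot 1_u$ is a residual. If $A$ is a residual, then $A\cdot r$ is a residual or is empty, and it depends only on the class of $r$, because $H$ is a union of classes.

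\begin{Lem}\label{res}
Let $A$ and $A'$ be residuals of $H$.
\begin{enumerate}
\item[(a)] $H\cdot p=H$ if and only if $p\in H$.
\item[(b)] If $A\cdot r=A'$, then $A'\cdot r^{-1}=A$.
\item[(c)] If $\dim C\geq 2$ and $A\cdot C\neq\emptyset$, then $A\cdot C=A\cdot bp(C)=A$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) If $H\cdot p=H$, then $1_u\in H\cdot p$, so $p\in H$. Conversely, let $p\in H$. Then $q\in H$ implies $pq\in H$, while $pq\in H$ implies $p^{-1}pq\in H$, and hence $q\in H$ by Lemma \ref{delete}.

(b) Write $A=H\cdot p$ and choose $q\in A'$. Then $prq\in H$, so $(prq)(prq)^{-1}\in H$, and $prr^{-1}p^{-1}\in H$ by Lemma \ref{delete}. By (a) and \eqref{absorb},
$$A=H\cdot prr^{-1}p^{-1}p=H\cdot prr^{-1}=A'\cdot r^{-1}.$$

(c) Since $C\sim CC=CC^{-1}$, part (b) gives $A\cdot C=A$. Therefore $A\cdot bp(C)=A\cdot C\,bp(C)=A\cdot C=A$.
\end{proof}

\section{Classification of immersions}

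Fix a connected $\Delta$-complex $\comp$, a vertex $u$, and a closed inverse submonoid $H$ of $L(\comp,u)$.

\begin{Def}
The $k$-cells of $\comp_H$, for $k\geq 0$, are the pairs $(A,C)$ in which $A$ is a residual of $H$, $C$ is a $k$-cell of $\comp$, and $A\cdot C\neq\emptyset$. For $k\geq 1$ we put
\begin{equation}\label{faces}
d_0(A,C)=(A\cdot C_{01},\,d_0C),\qquad d_i(A,C)=(A,\,d_iC)\quad(1\leq i\leq k).
\end{equation}
We define $\pi\colon\comp_H\to\comp$ by $\pi(A,C)=C$.
\end{Def}

\begin{Lem}\label{complex}
$\comp_H$ is a $\Delta$-complex, and $\pi$ is a $\Delta$-map.
\end{Lem}

\begin{proof}
Let $(A,C)$ be a $k$-cell with $k\geq 1$. We first check that the pairs in \eqref{faces} are cells, that is,
$$A\cdot C_{01}(d_0C)\neq\emptyset\qquad\text{and}\qquad A\cdot d_iC\neq\emptyset\quad(1\leq i\leq k).$$
If $k=1$, this holds because $d_1C$ and $d_0C$ are the empty paths at the two ends of $C=C_{01}$. If $k\geq 2$, then $A\cdot bp(C)=A$ by Lemma \ref{res}(c). For $k=2$ this reads $(A\cdot C_{01}C_{12})\cdot C_{02}^{-1}=A$, so by Lemma \ref{res}(b),
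\begin{equation}\label{triangle}
A\cdot C_{02}=A\cdot C_{01}C_{12}\neq\emptyset.
\end{equation}
This suffices, as $d_0C=C_{12}$, $d_1C=C_{02}$ and $d_2C=C_{01}$. For $k\geq 3$ it reads
$$A\cdot(d_kC)\cdots(d_1C)\,C_{01}(d_0C)C_{01}^{-1}=A.$$
By Lemma \ref{res}(c), each of $d_kC,\ldots,d_1C$ sends $A$ to $A$ or to $\emptyset$. The result is nonempty, so each of them fixes $A$, and $A\cdot C_{01}(d_0C)\neq\emptyset$.

It remains to verify \eqref{faceid} at $(A,C)$ when $k\geq 2$. The second coordinates of the two sides agree, since \eqref{faceid} holds in $\comp$. We have $(d_0C)_{01}=C_{12}$, $(d_1C)_{01}=C_{02}$, and $(d_jC)_{01}=C_{01}$ for $j\geq 2$, so the first coordinates are as follows.
$$\begin{array}{l|c|c}
 & d_id_j(A,C) & d_{j-1}d_i(A,C)\\ \hline
1\leq i<j & A & A\\
i=0,\ j\geq 2 & A\cdot C_{01} & A\cdot C_{01}\\
i=0,\ j=1 & A\cdot C_{02} & A\cdot C_{01}C_{12}
\end{array}$$
By the first part of the proof, $d_3\cdots d_k(A,C)$ is a $2$-cell $(A,T)$, where $T$ is the face of $C$ spanned by $v_0,v_1,v_2$ (so $T=C$ if $k=2$). Equation \eqref{triangle} for this cell says that the entries in the last row are equal. Finally, $\pi$ commutes with the face operators by \eqref{faces}.
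\end{proof}

All paths in a residual $A=H\cdot p$ start at $\omega(p)$, so there is exactly one $0$-cell of the form $(A,w)$. We denote it by $A$. Thus the vertices of $\comp_H$ are the residuals, the root of $(A,C)$ is $A$, and $\pi(H)=u$.

\begin{Lem}\label{exist}
The map $\pi\colon(\comp_H,H)\to(\comp,u)$ is a pointed immersion, and $\pi_*L(\comp_H,H)=H$.
\end{Lem}

\begin{proof}
Let $A$ be a residual and $x$ a letter of $\comp$. We claim that the star set of $A$ contains no letter over $x$ if $A\cdot x=\emptyset$, and otherwise contains exactly one, which ends at $A\cdot x$. If $x$ is a cell, the only candidate is $(A,x)$, and its endpoint is given by \eqref{faces} if $x$ is an edge and by Lemma \ref{res}(c) if $\dim x\geq 2$. If $x=e^{-1}$ is a ghost edge, the letters in question are the $(A',e)^{-1}$ with $A'\cdot e=A$. By Lemma \ref{res}(b), this condition on the residual $A'$ is equivalent to $A'=A\cdot x$. This proves the claim.

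Hence $\pi$ is an immersion, and a path $p$ has a lift at $H$ exactly when $H\cdot p\neq\emptyset$, in which case the lift ends at $H\cdot p$. Every vertex is reached in this way, so $\comp_H$ is connected. By Lemma \ref{res}(a), $p$ has a closed lift at $H$ if and only if $p\in H$. Now apply Proposition \ref{embed}.
\end{proof}

\begin{Lem}\label{unique}
If $f\colon(\compb,v)\to(\comp,u)$ is a pointed immersion with $f_*L(\compb,v)=H$, then there is an isomorphism $\varphi\colon\compb\to\comp_H$ with $\varphi(v)=H$ and $\pi\circ\varphi=f$.
\end{Lem}

\begin{proof}
For a vertex $y$ of $\compb$, let $R(y)$ be the set of images under $f$ of the paths from $y$ to $v$. It is nonempty since $\compb$ is connected, and it determines $y$: for any $q\in R(y)$, the lift of $q^{-1}$ at $v$ ends at $y$. By uniqueness of lifts,
\begin{equation}\label{R}
R(y)\cdot r=\begin{cases}
R(z)&\text{if $r$ lifts to a path from $y$ to $z$,}\\
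\emptyset&\text{if $r$ has no lift at $y$.}
\end{cases}
\end{equation}
As $R(v)=H$ by Proposition \ref{embed}, it follows that $R$ is a bijection from the vertices of $\compb$ to the residuals of $H$.

For a cell $D$ of $\compb$, put $\varphi(D)=(R(\alpha(D)),f(D))$. By \eqref{R}, a pair $(R(y),C)$ is a cell of $\comp_H$ exactly when $C$ has a lift at $y$, and this lift is unique. So $\varphi$ is a dimension-preserving bijection on cells. By \eqref{roots} and \eqref{R}, the first coordinate of $\varphi(d_iD)$ is $R(\alpha(D))$ for $i\geq 1$, and $R(\alpha(D))\cdot f(D)_{01}$ for $i=0$. Comparing with \eqref{faces}, we get $\varphi(d_iD)=d_i\varphi(D)$. By its definition, $\varphi$ satisfies $\varphi(v)=H$ and $\pi\circ\varphi=f$.
\end{proof}

We can now state the classification.

\begin{Thm}\label{main}
Let $\comp$ be a connected $\Delta$-complex, of finite or infinite dimension, and let $u$ be a vertex of $\comp$.
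\begin{enumerate}
\item[(a)] Every pointed immersion $f\colon(\compb,v)\to(\comp,u)$ induces an isomorphism of $L(\compb,v)$ onto a closed inverse submonoid of $L(\comp,u)$.
\item[(b)] Every closed inverse submonoid of $L(\comp,u)$ is obtained in this way.
\item[(c)] Pointed immersions $f\colon(\compb,v)\to(\comp,u)$ and $f'\colon(\compb',v')\to(\comp,u)$ give the same submonoid if and only if there is an isomorphism $g\colon\compb'\to\compb$ with $g(v')=v$ and $f'=f\circ g$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (a) is Proposition \ref{embed}, and (b) is Lemma \ref{exist}. In (c), if $g$ exists, then $f'_*=f_*\circ g_*$ and $f_*$ have the same image. If the images agree, Lemma \ref{unique} provides isomorphisms $\varphi$ and $\varphi'$ for $f$ and $f'$, and we take $g=\varphi^{-1}\circ\varphi'$.
\end{proof}

Note that $\dim\compb\leq\dim\comp$, so the theorem also holds within the class of finite-dimensional complexes.

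In \cite{MSz2} the result is phrased in terms of labels. Let $B(X,P)$ be a $\Delta$-complex with a single vertex, whose edges form the set $X$ and whose higher cells form the set $P$. Let $M(X,P)$ be the inverse monoid generated by $X\cup P$ subject to $\rho=\rho^2$ and $\rho=\rho\,bp(\rho)$ for $\rho\in P$. Since an idempotent is its own inverse, this is the presentation defining the loop monoid of $B(X,P)$. A \emph{labeling} of $\comp$ is an immersion $\ell\colon\comp\to B(X,P)$, and one identifies $L(\comp,u)$ with its image in $M(X,P)$ under $\ell_*$, which is injective by Proposition \ref{embed}. An immersion $f\colon\compb\to\comp$ \emph{respects the labeling} if $\compb$ is labeled by $\ell\circ f$.

\begin{Thm}\label{labeled}
Let $\comp$ be connected and labeled over $B(X,P)$. A pointed immersion $(\compb,v)\to(\comp,u)$ that respects the labeling induces an inclusion $L(\compb,v)\subseteq L(\comp,u)$. Every closed inverse submonoid $H$ of $M(X,P)$ contained in $L(\comp,u)$ equals $L(\compb,v)$ for such an immersion, which is unique up to an isomorphism as in Theorem \ref{main}(c).
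\end{Thm}

\begin{proof}
For any immersion $f$ into $\comp$, the composite $\ell\circ f$ is a labeling, and $(\ell\circ f)_*=\ell_*\circ f_*$. This proves the first assertion. For the second, apply Theorem \ref{main} to the closed inverse submonoid $\ell_*^{-1}(H)$.
\end{proof}

The passage to conjugacy classes is the usual change of base point, as in \cite[Theorem 6.6]{MSz2}; compare \cite[Section 2.1]{LMS} for actions of inverse semigroups.

\begin{Thm}\label{conjugate}
Let $f\colon(\compb,v)\to(\comp,u)$ and $f'\colon(\compb',v')\to(\comp,u)$ be pointed immersions. Then $H=f_*L(\compb,v)$ and $K=f'_*L(\compb',v')$ are conjugate in $L(\comp,u)$ if and only if $f'=f\circ g$ for some isomorphism $g\colon\compb'\to\compb$.
\end{Thm}

\begin{proof}
For $z\in f^{-1}(u)$ put $H_z=f_*L(\compb,z)$. By Theorem \ref{main}(c), $g$ exists if and only if $K=H_z$ for some $z$. If $m$ is the image of a path from $v$ to $z$, then Proposition \ref{embed} and uniqueness of lifts give, for all closed paths $q$ at $u$,
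\begin{equation}\label{conj}
q\in H_z\iff mqm^{-1}\in H,\qquad q\in H\iff m^{-1}qm\in H_z.
\end{equation}
So each $H_z$ is conjugate to $H$. Conversely, suppose that $mKm^{-1}\subseteq H$ and $m^{-1}Hm\subseteq K$ for a closed path $m$ at $u$. Then $mm^{-1}\in H$, so $m$ lifts to a path from $v$ to some $z\in f^{-1}(u)$. Using Lemma \ref{delete} for the last step, we have
$$q\in K\ \Longrightarrow\ mqm^{-1}\in H\ \Longrightarrow\ m^{-1}mqm^{-1}m\in K\ \Longrightarrow\ q\in K.$$
Hence $K=H_z$ by \eqref{conj}.
\end{proof}

\section{Closing remarks}

The main saving over \cite{MSz2} is in Lemma \ref{complex}. It takes the place of the two inequalities for paths on the boundary of a simplex \cite[Lemmas 5.3 and 5.4]{MSz2} and of the lifting of attaching maps \cite[Lemma 6.2]{MSz2}. The immersion is a coordinate projection and the isomorphism of Lemma \ref{unique} is explicit, so neither has to be extended over successive skeleta as in \cite[Lemma 6.3 and Theorem 6.4]{MSz2}. Labels serve only to translate the statement, and the classification for graphs is now a special case of the proof instead of an input to it.

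The argument also separates the roles of the boundary relations. In dimension at least $3$, the relation $C\sim C\,bp(C)$ is needed only to ensure that the faces of a lifted cell exist. That these faces fit together follows from the relations for triangles.

\end{document}
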